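\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\J}{{\cal J}}

\begin{document}

\title{\bf Nonlocal curvature expansion and the massless limit
of the effective action in DGP brane models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the one-loop brane effective action of the scalar DGP
model in a form which remains valid at zero bulk mass. Its
renormalized weak field series is shown to converge in a domain
independent of the bulk mass and of the DGP scale. Covariant nonlocal
form factors are found to second order in the curvatures for a general
bulk geometry. For a massless field in a Ricci-flat five-dimensional
bulk they reduce to one-fold integrals. We also obtain the complete
ultraviolet divergence of this action on a four-dimensional brane.
\end{abstract}

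\section{Introduction}

In the Dvali-Gabadadze-Porrati (DGP) model \cite{DGP} a kinetic term
on the brane makes a five-dimensional field behave as a
four-dimensional one at short distances. At long distances the field
leaks into the bulk, because it is massless there. The question of
whether quantum corrections in this model are under control
\cite{scale} therefore concerns the case of zero bulk mass, where
expansions in local curvature invariants do not apply.

A standard setting for this question is a scalar field in a curved
Euclidean $(d+1)$-dimensional half-space $y\geq0$ with a brane at
$y=0$,
\begin{equation}
S=\frac12\int d^{d+1}X\sqrt G\,\big((\nabla_X\phi)^2+M^2\phi^2\big)
+\frac1{2\mu}\int d^dx\sqrt g\,(\nabla_x\phi)^2,\qquad \mu\equiv2m ,
\label{action}
\end{equation}
where $m$ is the DGP scale. Barvinsky and Nesterov \cite{BN06} showed
that its one-loop action is the sum of the $m$-independent action of
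the Dirichlet problem and the brane effective action
\begin{equation}
\varGamma=\frac12\Tr\ln(\Delta+\mu\Lambda).            \label{Gamma}
\end{equation}
Here $\Delta=-\Box$ is the Laplacian of the brane. The operator
$\Lambda$ maps the boundary value of a decaying solution of the bulk
equation to $-\partial_y\phi|_{y=0}$, with $y$ the normal distance.
Thus $\Delta+\mu\Lambda$ is $2m$ times the brane-to-brane operator.
The flat case was solved in \cite{toy}.

For curved spacetime, Barvinsky and Nesterov \cite{BN08} proposed a
Schwinger-DeWitt expansion of (\ref{Gamma}) based on a weighted proper
time integral. In \cite{BN10} they carried it through for invariants
of dimension up to two, and found that it applies when curvatures and
derivatives are small on the scale $\sqrt{Mm}$. This domain disappears
when $M\to0$ or $m\to0$. The massless limit was posed as an open
problem in \cite{BN08}, with the suggestion to extend the covariant
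perturbation theory of Barvinsky and Vilkovisky \cite{BV} to heat
traces with operator insertions. Nonlocal actions of curved boundaries
have been found for Dirichlet and Neumann conditions in a flat bulk
\cite{FG}, and were recently put in covariant form at second order in
the extrinsic curvature \cite{BFGM}. These calculations involve
neither bulk curvature nor a crossover scale.

Here we treat the model (\ref{action}) for all $M\geq0$ and all $m$,
without expanding in derivatives. The results are as follows.

(i) The renormalized expansion of $\varGamma$ in the deviation $h$
from flat geometry converges if a norm of $h$ is smaller than a
constant depending only on $d$. The sum is continuous down to $M=0$
and $m=0$ (Section 2).

(ii) To second order in the curvatures, with arbitrary dependence on
$x$ and $y$, $\varGamma$ is given by the covariant formulas
(\ref{main})--(\ref{GKK}). They are infrared finite at $M=0$ for
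$d\geq3$ (Section 3).

(iii) In a Ricci-flat bulk there are two form factors, one for the
graviton and one for brane bending. For $d=4$ and $M=0$ they are given
by (\ref{Phi0}) and (\ref{Phi2}) at all momenta (Section 4).

(iv) The full divergence of $\varGamma$ in $d=4$ is (\ref{div}). It
contains the invariants of dimension three, which lie beyond the
accuracy of \cite{BN10} (Section 5).

We write $K_{ab}=\frac12\partial_yg_{ab}$ in normal Gaussian
coordinates, $K=K^a_a$, and $\tr K^2=K^a_bK^b_a$, and similarly for
$\tr K^3$. The symbols $R_{abcd}$, $R_{ab}$, $R$ denote the intrinsic
curvature of the brane. The symbols $R_{anbn}$ and
$R_{nn}=g^{ab}R_{anbn}$ denote normal projections of the bulk
curvature. Both are positive for a sphere. Further,
\begin{equation}
\int_k=\int\frac{d^dk}{(2\pi)^d},\quad \omega=\sqrt{M^2+\lambda},\quad
\ell=\ln(\lambda+\mu\omega),\quad D=\frac{\mu}{\lambda+\mu\omega},
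\end{equation}
where $\lambda$ stands for $k^2$ or $\Delta$. A prime means that $k$
is replaced by $k'=k+p$. Dimensional regularization is implemented by
adding flat dimensions along the brane. Total derivatives on the brane
are dropped.

\section{Perturbation theory for the brane effective action to all
orders}

In this section the coordinates on the half-space are arbitrary. The
perturbation is the set of coefficients
\begin{equation}
h=\big(\sqrt G\,G^{AB}-\delta^{AB},\ \sqrt G-1,\
\sqrt g\,g^{ab}-\delta^{ab},\ \sqrt g-1\big).
\end{equation}
Take their Fourier transforms in $x$, and let $\eta(p)$ be the
supremum over $y$ of the largest of their matrix operator norms.
Define $\eta_*(p)$ in the same way, including also the first $d+1$
derivatives in $y$. We assume that the transforms are continuous, and
that $\eta_*$ is bounded and decreases faster than any power of $p$.
No falloff in $y$ is needed. The expansion parameter will be
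\begin{equation}
\|h\|=\int_p\eta(p).
\end{equation}

For a mode with momentum $k\neq0$ the flat value of $2\mu S$ is
\begin{equation}
Q_k[\phi]=\mu\int_0^\infty dy\,
\big(|\partial_y\phi|^2+\omega^2|\phi|^2\big)+k^2|\phi(0)|^2 .
\end{equation}
We use $Q_k$ as the squared Hilbert norm on functions of $y$. The
perturbation of $2\mu S$ contains the same derivatives as $Q_k$, with
the components of $h$ as coefficients. By the Cauchy-Schwarz
inequality, it defines an operator $X$ from the space with momentum
$k$ to the space with momentum $k+p$, of norm at most $\eta(p)$.

The scalar product of $\chi=e^{-\omega y}$ with any $\phi$ equals
$(k^2+\mu\omega)\phi(0)$. Hence the functions obeying the Dirichlet
condition form the orthogonal complement of the single vector $\chi$.
Let $\Pi$ be the projector on this complement. Since $\varGamma$ is
the difference between the full and the Dirichlet one-loop actions,
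its term of order $n\geq1$ in $h$ is
\begin{align}
\varGamma_n&=\frac{(-1)^{n+1}}{2n}\int_{p_1}\!\!\cdots\!\int_{p_n}
(2\pi)^d\delta\Big(\sum_ip_i\Big)\int_kI_n,             \label{Gn}\\
I_n&=\tr\big(X_n\cdots X_1-X_n\Pi\cdots X_1\Pi\big)
=\sum_{i=1}^n\tr\big(X_n\cdots X_i\,(1-\Pi)\,X_{i-1}\Pi\cdots
X_1\Pi\big).\nonumber
\end{align}
The lines carry the momenta $k+P_i$, $P_i=p_1+\dots+p_i$. Each
operator in the last sum has rank at most one, so its trace is bounded
by its norm. Therefore
\begin{equation}
|I_n|\leq n\prod_{i=1}^n\eta(p_i)                       \label{IR}
\end{equation}
for all loop momenta and all $M$ and $\mu$. This bound excludes
infrared divergences in every order.

To treat large $k$, write each line as $(1-\Pi)+\Pi$. Then $I_n$ is a
sum of $2^n-1$ terms. Each is a product of brane propagators
$1/(\lambda+\mu\omega)$ and of links between them. A link is either
the brane vertex or a chain
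\begin{equation}
\mu\,V(\chi,G_DV\cdots G_DV\chi),                       \label{chain}
\end{equation}
where $V$ is the bulk vertex without its factor $\mu$, and $G_D$ is
the Dirichlet inverse of $-\partial_y^2+\omega^2$. This representation
shows that, for nonzero line momenta, $I_n$ is continuous in the closed
quadrant $M,\mu\geq0$. At $\mu=0$ it is the integrand of
$\frac12\Tr\ln\Delta$.

Choose an arbitrary unit of length $\rho$, set $\rho=1$, and put
$L=4(1+M+\mu+\sum_i|p_i|)$. For $k=\hat k/\epsilon$, with $|\hat k|=1$
and $\epsilon\leq1/L$, rescale $y\to\epsilon y$. Then $I_n$ keeps its
form, with momenta $\hat k+\epsilon P_i$, masses $\epsilon M$,
$\epsilon\mu$, and profiles $h(p_i,\epsilon y)$. All rescaled line
momenta and frequencies lie between $3/4$ and $2$.

We estimate the $\epsilon$-derivatives of (\ref{chain}) in the
weighted Sobolev spaces $e^{-\theta y}H^1$, $0\leq\theta\leq1/2$. The
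function $\chi$ and its $\omega$-derivatives belong to the space with
$\theta=1/2$. The operator $G_D$ is uniformly bounded from
$e^{-\theta y}H^{-1}$ to $e^{-\theta y}H^1$, because conjugation by
$e^{\theta y}$ replaces $\omega^2$ by $\omega^2-\theta^2\geq5/16$ in
the real part of the quadratic form. An $\epsilon$-derivative acting
on a momentum or a mass costs a factor $O(L)$. Acting on a profile, it
gives a factor $y$, which is absorbed by lowering $\theta$ by
$1/(2d+2)$. The Leibniz rule produces $O(n^{d+1})$ terms, so
\begin{equation}
|\partial_\epsilon^{\,r}I_n|\leq C^nL^r\prod_i\eta_*(p_i),
\qquad 0\leq r\leq d+1.                                 \label{UV}
\end{equation}
Here and below $C$ denotes constants depending only on $d$.

The Taylor coefficients of $I_n$ at $\epsilon=0$ are polynomials in
$\hat k$, $p_i$, $M^2$, $\mu$ and the normal derivatives of $h$ at the
brane. Subtract the Taylor polynomial of degree $d$ in the region
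$|k|>L$. By (\ref{IR}) and (\ref{UV}), what remains has a convergent
integral over all $k$, bounded by $C^nL^d\prod_i\eta_*(p_i)$.

In dimension $d'$ the radial integral of the subtracted term
$\epsilon^r$ is $L^{d'-r}/(r-d')$. Only $r=d$ gives a pole, and its
residue is local and polynomial in $M^2$ and $\mu$. The finite part of
this term involves $\ln L$ and the $d'$-derivative of an angular
average. The function being averaged is a polynomial of degree at most
$2n+d$ in the $d$ physical components of $\hat k$. It satisfies
(\ref{UV}) on their unit ball, since that estimate also holds with one
added flat dimension. The sum of the moduli of its coefficients
therefore satisfies (\ref{UV}) with a larger $C$. The average of a
monomial of degree $2j$ is at most one, and depends on $d'$ through
the factor $1/[d'(d'+2)\cdots(d'+2j-2)]$. Thus the $d'$-derivative
costs at most another factor $C^n$.

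Finally, use $L\leq4(1+M+\mu)\prod_i(1+|p_i|)$, remove one integration
in (\ref{Gn}) with the delta function, and restore $\rho$. After
minimal subtraction,
\begin{equation}
|\varGamma_n^{\rm ren}|\leq A_0\,(1+\rho M+\rho\mu)^{d+1}
\Big[C\int_p(1+\rho|p|)^{d+1}\eta_*(p)\Big]^{n-1}.      \label{bound}
\end{equation}
Here each $\partial_y$ in $\eta_*$ is accompanied by $\rho$. The
prefactor $A_0$ depends on $h$, $\rho$ and the renormalization scale,
but not on $n$, $M$ or $\mu$. The left hand side does not depend on
$\rho$, while the square bracket tends to $C\|h\|$ as $\rho\to0$.
Choosing $\rho$ small and applying dominated convergence, we arrive at
the first result.

{\em If $\|h\|<1/C$, where $C$ depends only on $d$, the series
$\sum_n\varGamma_n^{\rm ren}$ converges absolutely, and uniformly on
bounded sets of $M,m\geq0$. Its sum is continuous in $M$ and $m$,
including at $M=0$. At $m=0$ it is the renormalized action
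$\frac12\Tr\ln\Delta$ relative to flat space.}

The negative powers of $M$ and $m$ found in \cite{BN08,BN10} are thus
a property of the expansion in derivatives. The expansion in the
amplitude of the field has no such singularities.

\section{Nonlocal proper time method}

We now put the first two orders in covariant form. Use normal Gaussian
coordinates, $ds^2=dy^2+g_{ab}(y)dx^adx^b$, with
$g_{ab}\equiv g_{ab}(0)$. As in \cite{BN08}, expand around the product
geometry with the exact brane metric. The perturbation of the bulk
quadratic form is
\begin{align}
&V(\phi,\phi)=\int dy\,d^dx\sqrt g\,
\Big[w\big((\partial_y\phi)^2+M^2\phi^2\big)
+u^{ab}\nabla_a\phi\nabla_b\phi\Big],\\
&w=\sqrt{g(y)/g}-1,\qquad u^{ab}=(1+w)\,g^{ab}(y)-g^{ab}.\nonumber
\end{align}
Both $w$ and $u^{ab}$ are tensors on the brane. Write
$g(y)=g\,e^{2\gamma}$ as a matrix, so that to lowest order
$\gamma_{ab}=\int_0^yK_{ab}\,dy'$. Then $1+w=e^{\tr\gamma}$ and
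\begin{equation}
u^{ab}=wg^{ab}-2\gamma^{ab}+O(\gamma^2),\qquad
u^a_a=(d-2)w+2\gamma_{ab}\gamma^{ab}-w^2+O(\gamma^3).   \label{u}
\end{equation}
The bulk curvature enters through
$\partial_yK^a_b=-K^a_cK^c_b-R^a{}_{nbn}$. We keep all these
quantities as functions of $y$.

The form of $\Lambda$ is the minimum of the bulk form at fixed
boundary data. Therefore
$\Lambda=\omega+V(\chi,\chi)-V(\chi,G_DV\chi)+\dots$, with
$\chi=e^{-y\omega(\Delta)}$, and
\begin{equation}
\varGamma=\frac12\Tr\ell(\Delta)+\frac12\int_0^\infty dy\,
\Tr\big[w\,\psi_y(\Delta)-\nabla_au^{ab}\nabla_b\,\varphi_y(\Delta)\big]
+O(V^2),                                                \label{first}
\end{equation}
where
\begin{equation}
\varphi_y=De^{-2y\omega},\qquad \psi_y=(\omega^2+M^2)\,\varphi_y .
\end{equation}
In the $V^2$ term the brane can be taken flat. The two insertions in
(\ref{first}) are needed to first order in its curvature.

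We obtain them by varying the heat trace, a device used in
\cite{Gusev} for the diagonal of the heat kernel. With a potential $P$,
and up to cubic terms, the trace is \cite{BV,CZ}
\begin{align}
\Tr e^{-s(\Delta+P)}=\int\frac{d^dx\sqrt g}{(4\pi s)^{d/2}}
\Big\{&1+s\Big(\frac R6-P\Big)+s^2\Big[R_{ab}f_2R^{ab}
+R\Big(\frac{f_0}{32}+\frac{f_1-f_2}8\Big)R\nonumber\\
&-P\Big(\frac{f_0}4+\frac{f_1}2\Big)R+\frac12Pf_0P\Big]\Big\}.
\label{BV}
\end{align}
With $\xi=(1-z^2)/4$, the form factors are
\begin{gather}
f_0=\int_0^1dz\,e^{-s\xi\Delta},\qquad
f_1=\frac{f_0-1}{s\Delta}=-\frac12\int_0^1dz\,z^2e^{-s\xi\Delta},
\nonumber\\
f_2=\frac{f_1+1/6}{s\Delta}=\frac1{12}\int_0^1dz\,z^4e^{-s\xi\Delta}.
\label{f}
\end{gather}

Let $T$ and $T_{ab}$ be the coincidence limits of $e^{-s\Delta}(x,x')$
and $\nabla_a\nabla_{b'}e^{-s\Delta}(x,x')$. First order perturbation
theory for the spectrum gives, at $P=0$,
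\begin{equation}
\delta\,\Tr e^{-s(\Delta+P)}=-s\int d^dx\sqrt g\,
\Big[\delta P\,T+\delta g^{ab}\Big(T_{ab}+\frac14g_{ab}\Delta T\Big)\Big].
\end{equation}
To linear order in the curvature, the derivatives of
$\int\!\sqrt g\,RfR$ and $\int\!\sqrt g\,R_{cd}fR^{cd}$ with respect to
$g^{ab}$ are
$$
-2(g_{ab}\Delta+\nabla_a\nabla_b)fR,\qquad
-\Delta fR_{ab}-\big(\tfrac12g_{ab}\Delta+\nabla_a\nabla_b\big)fR .
$$
Varying (\ref{BV}) and using (\ref{f}), we find
\begin{align}
(4\pi s)^{d/2}\,T&=1+s\Big(\frac{f_0}4+\frac{f_1}2\Big)R
=1+s\int_0^1dz\,\xi\,e^{-s\xi\Delta}R,\nonumber\\
(4\pi s)^{d/2}\,T_{ab}&=\frac{g_{ab}}{2s}
+g_{ab}\Big(\frac{f_0}8+\frac{f_1}4\Big)R+f_1R_{ab}
+s\nabla_a\nabla_b\Big(\frac{f_0}{16}+\frac{f_1+3f_2}4\Big)R\nonumber\\
&=\frac{g_{ab}}{2s}+\int_0^1dz\,e^{-s\xi\Delta}
\Big(\frac\xi2\,g_{ab}R-\frac{z^2}2R_{ab}+s\xi^2\nabla_a\nabla_bR\Big).
\end{align}

The proper time integrals can now be done without knowing their weight
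functions. If $F(\lambda)=\int ds\,\tilde F(s)e^{-s\lambda}$, then
\begin{equation}
[F]_n\equiv\int_0^\infty\frac{ds\,\tilde F(s)}{(4\pi s)^{d/2}}\,
s^ne^{-s\xi\Delta}
=\int_k(-\partial_\lambda)^nF(\lambda)\Big|_{\lambda=k^2+\xi\Delta}.
\end{equation}
The $V^2$ term is expressed through the source $j=V\chi$. Integrate by
parts in $y$, and use $w(0)=0$ and (\ref{u}). For the Fourier
components with momentum $p$ this gives
\begin{equation}
j(y)=e^{-\omega y}\Big[\omega K(y)+\int_0^ydy'\,
\big(k\!\cdot\!p\,K(y')-2k_ak'_bK^{ab}(y')\big)\Big].   \label{j}
\end{equation}
The first and second order matrix elements of $\Lambda$ are $A$ and
$-\int_pB$, where
\begin{equation}
A=\int_0^\infty dy\,e^{-\omega'y}j,\qquad
B=\int_0^\infty dy\,d\bar y\;j^*(y)\,
\frac{e^{-\omega'|y-\bar y|}-e^{-\omega'(y+\bar y)}}{2\omega'}\,j(\bar y).
\label{AB}
\end{equation}
Collecting the terms we obtain, up to cubic order in the curvatures,
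\begin{equation}
\varGamma=\varGamma_R+\varGamma_K+\varGamma_{KR}+\varGamma_{KK},
\label{main}
\end{equation}
\begin{align}
\varGamma_R&=\frac12\int d^dx\sqrt g\,\Big\{
\int_k\Big(\ell-\frac R6\,\partial_\lambda\ell\Big)\nonumber\\
&\qquad+\int_0^1dz\Big(\frac{z^4}{12}R_{ab}[\ell]_2R^{ab}
+\frac{3-6z^2-z^4}{96}R[\ell]_2R\Big)\Big\},            \label{GR}\\
\varGamma_K&=\int dy\,d^dx\sqrt g\int_k\varphi_y
\Big\{\Big(\omega^2-\frac{k^2}d\Big)w
+\frac{k^2}{2d}\big(2\gamma_{ab}\gamma^{ab}-w^2\big)\Big\},\label{GK}\\
\varGamma_{KR}&=\frac12\int dy\,d^dx\sqrt g\int_0^1dz\,
\Big\{\xi\,w[\psi_y]_1R
+\frac12u^{ab}[\varphi_y]_0\big(\xi g_{ab}R-z^2R_{ab}\big)\nonumber\\
&\qquad+\xi^2u^{ab}\nabla_a\nabla_b[\varphi_y]_1R\Big\}, \label{GKR}\\
\varGamma_{KK}&=-\frac14\int_p\int_k\big(DD'|A|^2+2DB\big).\label{GKK}
\end{align}

One may set $M=0$ in these formulas when $d\geq3$. The most singular
terms of (\ref{GR}) behave as $\int d^dk/k^2$ and
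$\int d\xi\,\xi^{d/2-2}$, and both converge. In the other terms the
infrared region is that of large $y$. Since $D\leq1/k$, the kernel of
(\ref{GK}) is $O(y^{-d-1})$. At fixed $p\neq0$ the same holds in
(\ref{GKR}), where $[\varphi_y]_0=O(y^{1-d}e^{-yp\sqrt\xi})$ and the
$z$-integral gives two more powers of $1/y$. In (\ref{GKK}) one of
the two lines has momentum at least $p/2$. The kernel therefore decays
exponentially in $|y-\bar y|$, and as $\int_kke^{-2ky}\sim y^{-d-1}$
on the diagonal.

This decay also justifies the use of Gaussian coordinates, which need
not cover the bulk. Where the bulk has become flat, the normal
geodesics are straight lines. There $w$ and $u^{ab}$ grow at most as
$y$ in the first order and as $y^2$ in the second. If the
transformation to Gaussian coordinates is switched off at $y\sim y_0$,
the second order action changes by $O(y_0^{2-d})$, which vanishes as
$y_0\to\infty$.

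\section{Form factors in a Ricci-flat bulk}

In DGP gravity the bulk obeys the vacuum Einstein equations. Their
linearization reads $\partial_yK=0$, $\nabla^aK_{ab}=\nabla_bK$ and
$\partial_yK_{ab}=R_{ab}(y)$, where $R_{ab}(y)$ is the Ricci tensor of
a slice. It follows that $R=0$, and that the transverse traceless part
of $K_{ab}$ is annihilated by $\partial_y^2-p^2$. The bounded solution
is
\begin{equation}
K_{ab}(y)=-\frac{e^{-py}}p\,R_{ab}+\frac{p_ap_b}{p^2}\,K. \label{shell}
\end{equation}
The two terms describe the graviton and the bending of the brane.
Rotational symmetry forbids their mixing.

The term of (\ref{GK}) linear in $w$ is needed to second order. Two
integrations by parts and the Raychaudhuri equation
$\partial_y^2\sqrt{g(y)}=\sqrt{g(y)}\,(K^2-\tr K^2)$ bring it to the
form
\begin{equation}
\frac14\int_kD\Big(1-\frac{k^2}{d\,\omega^2}\Big)\int d^dx\sqrt g\,
\Big[K+\int_0^\infty dy\,e^{-2\omega y}(K^2-\tr K^2)(y)\Big].\label{Ray}
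\end{equation}
The Einstein term is itself quadratic, by the Gauss equation
$R=K^2-\tr K^2$. Hence, with $p=\sqrt\Delta$,
\begin{equation}
\varGamma=\int d^dx\sqrt g\,\Big(\varepsilon_0+\varepsilon_1K
+K\varPhi_0(p)K+R_{ab}\varPhi_2(p)R^{ab}\Big)+\dots,
\end{equation}
where $\varepsilon_0=\frac12\int_k\ell$ and $\varepsilon_1$ is the
coefficient of $K$ in (\ref{Ray}).

For the bending mode put $c=k\!\cdot\!p/p^2$ and
$\delta=\omega'^2-\omega^2=p^2(1+2c)$. Then (\ref{j}) and (\ref{AB})
give
\begin{align}
j&=Ke^{-\omega y}(\omega-c\,\delta\,y),\qquad
G_D'j=K\Big[\frac\omega{p^2}\big(e^{-\omega y}-e^{-\omega'y}\big)
-c\,ye^{-\omega y}\Big],\nonumber\\
A&=K\,\frac{p^2-(\omega-\omega')^2}{2p^2},\qquad
\frac B{|K|^2}=\frac{\omega(\omega-\omega')^2}{2p^4}-\frac c{4\omega}
+\frac{c^2\delta}{4\omega^3}-\frac{c\,\delta}{4\omega p^2}.
\end{align}
The angular averages of $c$, $c^2\delta$ and $c\,\delta$ are $0$,
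$k^2/d$ and $2k^2/d$. The $c^2\delta$ term cancels the quadratic part
of (\ref{GK}), and $K^2-\tr K^2$ integrates to zero over the brane. So
\begin{equation}
\varPhi_0=-\frac1{16p^4}\int_k\Big\{DD'\big[p^2-(\omega-\omega')^2\big]^2
+4D\omega\Big[(\omega-\omega')^2-\frac{p^2k^2}{d\,\omega^2}\Big]\Big\}.
\label{loop0}
\end{equation}

For the graviton it is shorter to expand around the flat brane. Write
$g(y)=\exp H(y)$, where to first order $H_{ab}(y)=e^{-py}H_{ab}$ and
$H_{ab}=2R_{ab}/p^2$. Put $\Sigma=\omega+\omega'+p$. The two-vertex
term has the form (\ref{GKK}), now including the brane vertex, with
$$
A=-H^{ab}k_ak_b\Big(\frac1\mu+\frac1\Sigma\Big),\qquad
B=\frac{|H^{ab}k_ak_b|^2}{2(\omega+p)\Sigma^2}.
$$
The average of $|H^{ab}k_ak_b|^2$ is $2|H_{ab}|^2k_\perp^4/(d^2-1)$,
where $k_\perp$ is the part of $k$ orthogonal to $p$. The one-vertex
term has two parts. The second order correction to $H$ enters only
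through the volumes of the slices, and gives
$\varepsilon_0\int\!\sqrt g$ plus (\ref{Ray}). The term $H^2/2$ in
$g^{ab}$ gives
$|H_{ab}|^2\int_k(k^2D/4d)\,[1/\mu+1/(2\omega+2p)]$. Altogether,
\begin{align}
p^4\varPhi_2=\int_k\Big\{&-\frac{2k_\perp^4}{d^2-1}
\Big[DD'\Big(\frac1\mu+\frac1\Sigma\Big)^2
+\frac D{(\omega+p)\Sigma^2}\Big]\nonumber\\
&+\frac{k^2D}d\Big[\frac1\mu+\frac1{2(\omega+p)}\Big]
-\frac{p^2D}{8(\omega+p)}\Big(1-\frac{k^2}{d\,\omega^2}\Big)\Big\}.
\label{loop2}
\end{align}
Through first order in $p$, the angular averages of the two lines are
\begin{equation}
\frac{\lambda^2}{d(d+2)}\,\partial_\lambda
\Big(2\partial_\lambda\ell-\frac{pD}{\omega^2}\Big),\qquad
\frac\lambda{2d}\Big(2\partial_\lambda\ell-\frac{pD}{\omega^2}\Big).
\label{Ward}
\end{equation}
They cancel on integration by parts. Thus $p^4\varPhi_2$ has no terms
of order $p^0$ or $p^1$, as covariance requires.

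We now take $d=4$ and $M=0$. Introduce the variables
\begin{equation}
k=\frac p2(\sigma+\tau),\quad k'=\frac p2(\sigma-\tau),\quad
\beta=\frac{2\mu}p,\quad t=\sigma+\beta .
\end{equation}
With $W=\sqrt{(\sigma^2-1)(1-\tau^2)}$ one has $k_\perp=pW/2$ and
$$
\int_k=\frac{p^2}{16\pi^3}\int_1^\infty d\sigma\int_{-1}^1d\tau\,kk'\,W .
$$
All the $\tau$-integrals are expressed through one algebraic function,
\begin{gather}
\J(t)=\frac{16}{5\pi}\int_{-1}^1d\tau\,\frac{(1-\tau^2)^{5/2}}{t+\tau}
=2r-r^3+\frac{r^5}5,\qquad r=t-\sqrt{t^2-1},            \label{J}\\
\partial_t\J=\frac{16}\pi\int_{-1}^1d\tau\,
\frac{\tau(1-\tau^2)^{3/2}}{t+\tau},\qquad
\J=\frac1t+\frac1{8t^3}+\frac3{80t^5}+\dots\nonumber
\end{gather}

In the second term of (\ref{loop0}) write
$D\omega=\mu/k-\mu^2/[k(k+\mu)]$. The part $\mu/k$ gives scaleless
integrals, which vanish. After angular averaging the rest diverges
only logarithmically, so changing the cutoff adds only a constant times
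$\mu^2$. Integration by parts along the lines $\sigma+\tau={\rm const}$
gives the replacement
$$
W(\sigma-\tau)\Big(\tau^2-\frac14\Big)\ \to\
-\frac{\tau(1-\tau^2)^{3/2}}4\,
\frac{3\sigma^2-2-\sigma\tau}{\sqrt{\sigma^2-1}} .
$$
Using (\ref{J}), and absorbing the constant in the renormalization
scale $\nu$, we obtain
\begin{align}
\varPhi_0=-\frac{\mu^2}{256\pi^2}\ln\frac\nu p
-\frac{\mu^2}{1024\pi^2}\int_1^\infty\!&\frac{d\sigma}{\sqrt{\sigma^2-1}}
\Big\{\frac{5(\sigma^2-1)}t\,\J(t)\nonumber\\
&+\frac{3\sigma^2-2+\sigma t}4\,\partial_t\J(t)-4\Big\}.  \label{Phi0}
\end{align}

In (\ref{loop2}) the coefficients of the large $k$ expansion are
polynomials in $\mu$, $p_a$ and $p$. A momentum cutoff $k_0$ therefore
differs from dimensional regularization by a polynomial in $p$. After
partial fractions in $\tau$, the first line with $k+k'<2k_0$ becomes
$-(p^4/6144\pi^2)\int_1^Nd\sigma\,{\cal E}$, where $N=2k_0/p$ and
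\begin{align}
{\cal E}=(\sigma-1)^2\sqrt{\sigma^2-1}\,\Big\{&
\frac{(2\sigma+2+\beta)^2}t\,\J(t)\nonumber\\
&+\frac\beta{2-\beta}
\big[(2\sigma+\beta)\J(t)-(2\sigma+2)\J(\sigma+2)\big]\Big\}.\label{E}
\end{align}
The second line with $k<k_0$ is
\begin{equation}
\frac1{256\pi^2}\int_0^{k_0}\frac{dk\,k^2}{k+\mu}
\Big(8k^2+\mu\,\frac{4k^2-3p^2}{k+p}\Big)
=\frac{\mu p^4}{256\pi^2}\,\frac{\ln(p/\mu)}{p-\mu}
+\mbox{polynomial in }p,                                \label{tad}
\end{equation}
up to terms vanishing as $k_0\to\infty$.

Define the finite part ${\rm f.p.}\int{\cal E}$ as the constant term in
the large $N$ expansion in powers of $N$ and $\ln(N/\beta)$. The first
expression in (\ref{Ward}), integrated up to $k_0$, gives
$(\mu^4-\mu^3p)\,[1-6\ln(k_0/\mu)]/384\pi^2$ apart from powers of
$k_0$. Hence ${\rm f.p.}\int{\cal E}=-\beta^4+2\beta^3+O(\beta^2)$ at
large $\beta$. Since the orders $p^0$ and $p^1$ must be absent from
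$p^4\varPhi_2$, we conclude that
\begin{equation}
\varPhi_2=\frac\mu{256\pi^2}\,\frac{\ln(p/\mu)}{p-\mu}
-\frac1{6144\pi^2}\Big(\beta^4-2\beta^3
+{\rm f.p.}\!\int_1^\infty d\sigma\,{\cal E}\Big)
+c_0+c_1\frac\mu p+c_2\frac{\mu^2}{p^2}.                \label{Phi2}
\end{equation}
The $c_i$ are renormalization constants. By (\ref{shell}) they multiply
the local invariants $R_{ab}R^{ab}$, $K^{ab}R_{ab}$ and $R$. The
singularities at $p=\mu$ in (\ref{E}) and (\ref{Phi2}) are removable.

These form factors describe the whole crossover between the two
regimes of the model. The coefficient of $1/\sigma$ in the large
$\sigma$ expansion of ${\cal E}$ is
\begin{equation}
6\beta^4-12\beta^3-24\beta^2-14\beta+\frac{32}5.        \label{res}
\end{equation}
For $p\gg\mu$ this gives $\varPhi_2\simeq\ln(p/\mu)/960\pi^2$, the
known logarithm of a four-dimensional scalar field.

For $p\ll\mu$ the logarithms come from the range $1\ll\sigma\ll\beta$.
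At fixed $\sigma$ the braces in (\ref{Phi0}) equal
$-4-\sigma/4\beta+9(\sigma^2-1)/2\beta^2+\dots$. Likewise ${\cal E}$
tends to $2(\sigma+1)(\sigma-1)^2\sqrt{\sigma^2-1}\,\J(\sigma+2)$, whose
$1/\sigma$ coefficient is $759/20$. The leading nonlocal terms are
therefore
\begin{equation}
\varPhi_0\simeq\frac{9\,p^2}{16384\pi^2}\ln\frac\mu p,\qquad
\varPhi_2\simeq-\frac{93}{40960\pi^2}\ln\frac\mu p .    \label{low}
\end{equation}

In this regime $\varGamma$ should be the difference between the Neumann
and Dirichlet actions, which provides two independent checks. The
values $-19/2048$ and $-1/2048$ found in \cite{BFGM} for the
coefficient of $K\Delta\ln(p/\mu)K/16\pi^2$ reproduce the first
formula. For the second we use the boundary heat coefficient $a_5$ of
\cite{BGKV}, Lemma 2.3. In the notation of that paper, the terms which
survive on the graviton mode are $R_{ijkl}^2$, $R_{ammb}^2$,
$L_{ab}R_{ammb;m}$, $L_{ab:c}^2$ and $L_{bc:aa}L_{bc}$. In this order
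they give
$$
a_5^N-a_5^D=\frac{256-20+30+\frac{445}4-168}{5760\cdot16\pi^2}
\int d^4x\,R_{ab}R^{ab}=\frac{93}{40960\pi^2}\int d^4x\,R_{ab}R^{ab}.
$$
Multiplied by $-\ln(\mu/p)$, this agrees with (\ref{low}).

\section{Ultraviolet divergences on a four-dimensional brane}

We return to a general bulk and arbitrary $M$. By Section 2 the pole
of $\varGamma$ is local and polynomial in $M^2$ and $\mu$. By covariance
it is built from the brane curvature, the tensors
$\partial_y^rg_{ab}$ and their covariant derivatives. Its
$\mu$-independent part is the pole of $\frac12\Tr\ln\Delta$.

The remaining invariants have dimension at most three. All the tensors
have even rank, so tangential derivatives occur in pairs, and at this
dimension they form total derivatives. The brane curvature can appear
only in $\mu^2R$, $\mu KR$ and $\mu K^{ab}R_{ab}$. These three terms
are contained in (\ref{main}). All other terms can be computed on
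metrics independent of $x$.

For the first group use $\int_kk^{-4}\to1/[8\pi^2(4-d)]$. In (\ref{GR})
the relevant term of $\partial_\lambda\ell$ is $\mu^2/2\lambda^2$. In
(\ref{GKR}) put $w=yK$ and $u^{ab}=y(Kg^{ab}-2K^{ab})$, and note that
$\int dy\,y\varphi_y\simeq\mu/4\lambda^2$ and
$\int dy\,y\psi_y\simeq\mu/4\lambda$. In units of $1/[16\pi^2(4-d)]$
the result is
\begin{equation}
-\frac{\mu^2}{12}R+\frac\mu{24}KR+\frac\mu{12}K^{ab}R_{ab}.\label{divR}
\end{equation}

For the second group we use the Riccati equation for $\Lambda$, familiar
from the Steklov problem \cite{LU}. A dot denotes $\partial_y$ at fixed
$k_a$, and now $k^2=g^{ab}(y)k_ak_b$. The function
$\Lambda=-\dot\phi/\phi$ satisfies
$\Lambda^2-\dot\Lambda-K\Lambda=k^2+M^2$. Put
$\kappa=K^{ab}\hat k_a\hat k_b=-\dot k/k$ and $q=(K-\kappa)/2$.
Iteration at large $k$ gives
\begin{align}
\Lambda&=k+q+\frac Y{2k}+\frac{\dot Y+2\kappa Y}{4k^2}+O(k^{-3}),\\
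Y&=M^2+\dot q+\frac{K^2-\kappa^2}4\nonumber\\
&=M^2-\frac{R_{nn}+\tr K^2}2+\frac{K^2}4
+\frac12\big(R_{anbn}+3K_{ac}K^c_b\big)\hat k^a\hat k^b-\frac54\kappa^2 .
\nonumber
\end{align}
The terms $q$ and $Y/2k$ agree with the operators $U_k$ of \cite{BN10}.
The coefficient of $k^{-4}$ in $\ln(k^2+\mu\Lambda)$ is
\begin{equation}
\frac\mu4(\dot Y+2\kappa Y)-\frac{\mu^2}2(q^2+Y)+\mu^3q-\frac{\mu^4}4 .
\label{k4}
\end{equation}

In four dimensions the averages of two, four and six factors $\hat k$
are the sums over pairings divided by $4$, $24$ and $192$. Hence
\begin{align}
&\langle q\rangle=\frac38K,\qquad
\langle q^2\rangle=\frac{13}{96}K^2+\frac1{48}\tr K^2,\nonumber\\
&\langle Y\rangle=M^2-\frac38R_{nn}+\frac{19}{96}K^2-\frac{11}{48}\tr K^2,\\
&\langle\kappa Y\rangle=\frac{M^2K}4-\frac5{48}KR_{nn}
+\frac1{24}K^{ab}R_{anbn}+\frac{43}{768}K^3
-\frac{13}{128}K\,\tr K^2+\frac7{96}\tr K^3.\nonumber
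\end{align}
The average $\langle Y\rangle$ is proportional to the logarithmic
divergence of $\int d^4k\,g^{-1/2}k^{-4}Y$. Differentiating this
integral in $y$ shows that
$$
\langle\dot Y+2\kappa Y\rangle=\partial_y\langle Y\rangle
+K\langle Y\rangle-2\langle\kappa Y\rangle .
$$
Adding (\ref{divR}) to the average of (\ref{k4}), we obtain the
complete divergence
\begin{equation}
\varGamma^{\rm div}=\frac1{16\pi^2(4-d)}\int d^4x\sqrt g\,
\Big(-\frac{\mu^4}4+\frac38\mu^3K+\mu^2b_2+\mu\,b_3-a_2\Big),\label{div}
\end{equation}
where $a_2=(R_{abcd}R^{abcd}-R_{ab}R^{ab})/180+R^2/72$ is the usual
DeWitt coefficient and
\begin{align}
b_2={}&-\frac{M^2}2-\frac R{12}+\frac3{16}R_{nn}-\frac{K^2}6
+\frac5{48}\tr K^2,\\
b_3={}&\frac{M^2K}8+\frac{KR}{24}+\frac{K^{ab}R_{ab}}{12}
-\frac3{32}\partial_yR_{nn}-\frac9{64}KR_{nn}
+\frac3{32}K^{ab}R_{anbn}\nonumber\\
&+\frac{11}{512}K^3-\frac{27}{256}K\,\tr K^2+\frac5{64}\tr K^3 .
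\end{align}

This result can be compared with Section 4. On the modes (\ref{shell})
the quadratic part of the bracket in (\ref{div}) is
$$
-\frac{\mu^2}{16}K^2
+R_{ab}\Big(\frac{3\mu^2}{16p^2}+\frac\mu{96p}-\frac1{60}\Big)R^{ab}.
$$
The first term reproduces the coefficient of $\ln\nu$ in (\ref{Phi0}).
The coefficient of $\ln k_0$ in (\ref{tad}) is
$[8\mu^4-\mu(p+\mu)(4\mu^2+p^2)]/256\pi^2$. Together with (\ref{res})
it reproduces all three graviton terms.

A nonlinear check is provided by the flat unit ball at $M=0$. The
eigenvalues of $\Delta+\mu\Lambda$ are $l(l+3+\mu)$, with
multiplicities $x(x^2-\frac14)/3$, where $x=l+\frac32$. The
$\mu$-dependent part of the $1/x$ coefficient in the sum for
$\varGamma$ is
$-\frac16(3\mu+\frac{13}4\mu^2+\frac32\mu^3+\frac14\mu^4)$. Formula
(\ref{div}) gives the same value for $K_{ab}=-g_{ab}$, $R_{ab}=3g_{ab}$
and volume $8\pi^2/3$.

\section{Conclusions}

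The brane effective action of the scalar DGP model has a regular
massless limit. The reason is that, at each momentum, the DGP and
Dirichlet problems differ by a single mode, while the metric
perturbation is bounded by the free action itself. The loop integrand
is then bounded independently of $M$ and $m$, and the renormalized weak
field series converges. At second order this series has the covariant
form (\ref{main}). In a Ricci-flat bulk its form factors interpolate
between those of a four-dimensional field and the difference of the
five-dimensional Neumann and Dirichlet ones.

Several restrictions remain. Convergence was proved for the series in
$h$, and we rearranged it into curvature invariants only through second
order. Apart from the divergence (\ref{div}), the results concern
perturbations of flat space, so the de Sitter and anti-de Sitter
backgrounds mentioned in \cite{BN08} are not covered. We have not
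discussed the $m$-independent Dirichlet determinant. Finally, the bound
(\ref{IR}) uses positivity of the action, and its extension to graviton
loops will need an additional argument.

\end{document}
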